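# A short proof of the phase diagram for detecting local geometry in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bok, Li and Yu proved statistical and computational bounds for detecting a random geometric graph planted in an Erdős–Rényi graph. We give a short, self-contained proof of all four parts of their main theorem. The main tool is one elementary estimate for the edges at a single vertex. Their two information-theoretic lower bounds are replaced by a single argument, which covers a strictly larger region.

## 1. Introduction

Let $\mathcal Q=\mathcal G(n,p)$. The planted model $\mathcal P=\mathcal G(n,p,d,k)$ is defined as follows. Each vertex joins a hidden set $S$ independently with probability $k/n$. The vectors $U_1,\dots,U_n$ are independent and uniform on $\mathbb S^{d-1}$. Two vertices $i,j\in S$ are adjacent if and only if $\langle U_i,U_j\rangle\ge\tau$, where $\tau$ is chosen so that this has probability $p$. Every other pair is an edge independently with probability $p$.

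A test achieves *strong detection* if both of its error probabilities tend to zero. If $d_{\rm TV}(\mathcal P,\mathcal Q)\to0$, even weak detection is impossible.

**Theorem 1.** *Let $p=\Theta(n^{-\alpha})$, $d=\Theta(n^\beta)$ and $k=\Theta(n^\gamma)$, where $0\le\alpha<1$, $\beta>0$ and $0<\gamma\le1$.*

*(i) If $\beta<6\gamma-3\alpha-3$, a polynomial-time statistic achieves strong detection.*

*(ii) If $\beta<2\gamma-3\alpha$, strong detection is possible.*

*(iii) If $\beta>\max(2\gamma,\,6\gamma-3)-2\alpha$, then $d_{\rm TV}(\mathcal P,\mathcal Q)\to0$.*

*(iv) If $\beta>6\gamma-3\alpha-3$, no polynomial $f$ of degree $o(\log^2n)$ achieves weak separation. That is, $|\mathbb E_{\mathcal P}f-\mathbb E_{\mathcal Q}f|\le o(1)\sqrt{\operatorname{Var}_{\mathcal Q}f}$.*

As in [BLY], we take $p\le1/2$. Fixed $p>1/2$ is treated at the end of Section 6.

### Previous results

The main theorem of Bok, Li and Yu [BLY, Theorem 1.3] consists of (i), (ii), part (iv) for degree $(\log n/\log\log n)^2$, and the conclusion of (iii) under either of two conditions:

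- $\beta>\max(2\gamma,\,6\gamma-3)$;
- $\beta>\max(2\gamma,\,4\gamma-1)-2\alpha$ and $\gamma>\alpha$.

Each condition implies ours, because $\alpha\ge0$ and $4\gamma-1\ge6\gamma-3$. So Theorem 1 contains their theorem.

Silber, Oren-Loberman and Huleihel [SOH] independently obtained the phase diagram for fixed $p$. For the full model $k=n$, the threshold $d\asymp n^3$ at fixed $p$ is due to Bubeck, Ding, Eldan and Rácz [BDER]. After progress in [BBN, LMSY], the sharp sparse threshold $(np\log(1/p))^3$ was proved in [HMS, D+1, D+2], the last of these for all polynomial average degrees. These sharp results do not treat a hidden set. We know of no proof of the whole theorem other than that of [BLY].

### What is new

The main contribution is a simpler proof.

| Part | Ingredients in [BLY] | Here |
|---|---|---|
| (i) | Cited triangle estimate; Gegenbauer analysis of cycle counts | A planar computation and the star lemma |
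| (ii) | Scan with two constraints; Freedman's inequality; high moments and variances of wedge sums | Self-normalized scan and Markov's inequality |
| (iii) | Two proofs: comparisons among spherical Wishart, Wishart and GOE; KL tensorization with the cap concentration of [LMSY] | One second-moment argument using the star lemma |
| (iv) | The Fourier coefficient theorem of [BB] | The star lemma on a maximal independent set |

The star lemma (Lemma 2) is proved by a Taylor expansion. We quote no result about random geometric graphs or random matrices.

Part (iii) is also stronger than before. At $\alpha=1/3$ and $\gamma=3/4$, it needs $\beta>5/6$ instead of $\beta>4/3$. This improves the dependence on $k/n$ for vanishing $p$, as asked in [BLY, Remark 2.7]. A factor $p$ remains between the upper and lower bounds.

Theorem 1 follows directly from Propositions A–D below. For the side conditions, note that each of the hypotheses of (i) and (ii) forces $\gamma>\alpha$. Section 7, which is not needed for Theorem 1, shows that the detailed parameter ranges of [BLY] are also recovered, including their logarithmic factors.

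**Ideas taken from earlier work.** Signed triangles come from [BDER]. The edge-exposure martingale in Section 6 and the reduction to the overlap of two communities in Section 5 are used in [BLY]. Revealing one vertex at a time follows [BBN, LMSY]. A Fourier expansion of a neighborhood, combined with a degree truncation, appears in [D+2], where star moments are studied in mean square through spherical harmonics. The self-normalized inequality is due to Bercu and Touati [BT].

## 2. Preliminaries

Put
$$\lambda=\log(1/p),\qquad \rho=k/n,\qquad m=k^2/n .$$
The letters $C,c$, and the constants in $\lesssim$ and $\asymp$, are positive and absolute. We write $a\ll b$ for $a/b\to0$. Unless stated otherwise, we assume that $k\to\infty$ and $d\ge K\lambda^3$ for a large absolute constant $K$. Both hold in Theorem 1.

Define
$$\xi_{ij}=\frac{G_{ij}-p}{\sqrt{p(1-p)}},\qquad \psi(r)=\frac{\mathbf 1\{r\ge\tau\}-p}{\sqrt{p(1-p)}} .$$
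We always have $1+\xi_{ij}^2\le1/p$, and $|\xi_{ij}|\le\sqrt{2p}$ on non-edges.

For an edge set $H$ spanning $v(H)$ vertices, let $\xi_H=\prod_{ij\in H}\xi_{ij}$ and $\Phi(H)=\mathbb E\prod_{ij\in H}\psi(\langle U_i,U_j\rangle)$. The $\xi_H$ form an orthonormal basis of $L^2(\mathcal Q)$. A pair not contained in $S$ contributes an independent centered factor, so
$$\mathbb E_{\mathcal P}\xi_H=\rho^{v(H)}\Phi(H).\tag{1}$$
If $H$ has a vertex of degree one, integrating out its vector gives $\Phi(H)=0$.

Let $x$ be uniform on the sphere. We use two textbook facts about it.

First, let $u_1,\dots,u_s$ be unit vectors with invertible Gram matrix $\Sigma$, where $s<d-2$. Then $(\langle x,u_i\rangle)_{i\le s}$ has density
$$f_\Sigma(y)=c_{d,s}(\det\Sigma)^{-1/2}\,(1-y^\top\Sigma^{-1}y)_+^{(d-s-2)/2},\qquad c_{d,s}=\frac{\Gamma(d/2)}{\pi^{s/2}\,\Gamma((d-s)/2)} .\tag{2}$$
Log-convexity of $\Gamma$ gives $c_{d,s}\le(d/2\pi)^{s/2}$ and $c_{d,1}\ge\sqrt{(d-2)/2\pi}$. We write $r$ for a single inner product $\langle x,u\rangle$, and $q$ for its density.

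Second, we have the cap bound [Ba, Lemma 2.2]
$$\mathbb P(r\ge a)\le e^{-da^2/2}\qquad(a\ge0).\tag{3}$$

By (3), $t:=\tau\sqrt d$ lies in $[0,\sqrt{2\lambda}]$. By (2), the density of $r\sqrt d$ is $\lesssim e^{-(1-\frac1{2\lambda})z^2/2}$ everywhere, and is $\gtrsim e^{-z^2/2}$ for $|z|\le t+2$. Since $t^2/(2\lambda)\le1$ and $1-\frac1{2\lambda}\ge\frac14$, the usual Gaussian tail estimate gives
$$p\asymp\frac{e^{-t^2/2}}{1+t}\asymp\int_t^\infty e^{-(1-\frac1{2\lambda})z^2/2}\,dz,\qquad\text{and hence}\qquad 1+t\asymp\sqrt\lambda .\tag{4}$$

## 3. The star lemma

Call unit vectors *$\delta$-orthogonal* if their pairwise inner products lie in $[-\delta,\delta]$.

**Lemma 2.** *There are constants $c_0,C>0$ with the following property. If $u_1,\dots,u_s$ are $\delta$-orthogonal, $\delta\ge d^{-1/2}$ and $\lambda s\delta\le c_0$, then*
$$\text{(a)}\quad\mathbb E_x\prod_{i=1}^s|\psi(\langle x,u_i\rangle)|\le(Cp)^{s/2},\qquad\qquad\text{(b)}\quad\Big|\mathbb E_x\prod_{i=1}^s\psi(\langle x,u_i\rangle)\Big|\le(Cp\,\lambda s\delta)^{s/2}.$$

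*Proof.* Write $\Psi(y)=\prod_i\psi(y_i)$. We have $\|\Sigma-I\|_{\rm op}\le s\delta$ and $s/d\le s\delta\le c_0/\lambda$. So for small $c_0$, formula (2) shows that both $f_\Sigma$ and $q^{\otimes s}$ are at most
$$g(y):=d^{s/2}\exp\Big(-\Big(1-\frac1{4\lambda}\Big)\frac{d|y|^2}2\Big).$$
The following integral factorizes over coordinates. Using $|\psi|\le\sqrt{2p}+p^{-1/2}\mathbf 1_{[\tau,\infty)}$ and (4), we get
$$\int|\Psi(y)|\,g(y)\,e^{d|y|^2/(8\lambda)}\,dy\le(Cp)^{s/2}.\tag{5}$$
This proves (a).

For (b), note that a monomial of degree less than $s$ omits some variable, and that $\int\psi q=0$. Therefore
$$\int\Psi\,\Pi\,q^{\otimes s}=0\quad\text{for every polynomial $\Pi$ of degree less than $s$.}\tag{6}$$
We will take $\Pi$ to be a Taylor polynomial of $F=f_\Sigma/q^{\otimes s}$.

Let $R^2=1/(d\delta)$, so that $R^2\le\delta$ and $dR^4\le1$. The function $F$ extends holomorphically to the ball $|z|\le R$ in $\mathbb C^s$. On this ball,
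$$\begin{aligned}\log\frac{F(z)}{F(0)}&=\frac{d-s-2}2\log(1-z^\top\Sigma^{-1}z)-\frac{d-3}2\sum_i\log(1-z_i^2)\\&=\frac d2\,z^\top(I-\Sigma^{-1})z+O\big(s|z|^2+d|z|^4\big)=O(s).\end{aligned}$$
Also $F(0)\le C^s$. Hence $|F|\le M:=C^s$ on the ball, after enlarging $C$.

Let $F_j$ be the homogeneous part of $F$ of degree $j$, and let $\Pi=\sum_{j<s}F_j$. For $y\in\mathbb R^s$ put $a=2|y|/R$. Cauchy's estimate on the complex line through $y$ gives $|F_j(y)|\le M2^{-j}a^j$. Thus $|F-\Pi|\le2Ma^s$ when $a\le1$, and $|\Pi|\le2Ma^s$ when $a>1$. In both cases,
$$|f_\Sigma-\Pi\,q^{\otimes s}|\le3Ma^sg .$$
Finally, the inequality $u^{s/2}\le s^{s/2}e^u$ with $u=d|y|^2/(8\lambda)$ gives
$$a^s=(4d\delta|y|^2)^{s/2}\le(32\lambda s\delta)^{s/2}\,e^{d|y|^2/(8\lambda)}.$$
By (6) and (5), $\big|\int\Psi f_\Sigma\big|\le3M(32\lambda s\delta)^{s/2}(Cp)^{s/2}$. This is (b). ∎

## 4. Low-degree hardness: part (iv)

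**Proposition A.** *Fix $\varepsilon>0$. Suppose that $p\ge1/n$, $d\ge n^\varepsilon(1+k^6p^3/n^3)$ and $D=o(\log^2n)$. Then $|\mathbb E_{\mathcal P}f-\mathbb E_{\mathcal Q}f|^2\le o(1)\operatorname{Var}_{\mathcal Q}f$, uniformly over polynomials $f$ of degree at most $D$.*

*Proof.* By (1) and Cauchy–Schwarz, it suffices to show that
$$\sum_{1\le|H|\le D}\rho^{2v(H)}\Phi(H)^2\to0 .\tag{7}$$
Only graphs $H$ of minimum degree at least two contribute. They satisfy $v:=v(H)\le|H|\le D$.

Let $I$ be a maximal independent set of $H$, let $J$ be the set of remaining vertices, and let $\ell$ be the number of edges meeting $I$. The degree condition gives $\ell\ge2|I|$, and maximality gives $\ell\ge v-|I|$. Hence $\ell\ge2v/3$.

Put $\delta=d^{-1/2}\log^2d$ and $\eta=\lambda D\delta=o(1)$. Let $\mathcal O$ be the event that $(U_j)_{j\in J}$ is $\delta$-orthogonal. Given these vectors, the stars centered at the vertices of $I$ are independent. On $\mathcal O$, Lemma 2(b) bounds the absolute value of the product of their conditional means by $(Cp\eta)^{\ell/2}$.

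For the edges inside $J$, take absolute values and integrate out the vertices one at a time. At each step, discard the constraints of $\mathcal O$ that involve the current vertex, and apply Lemma 2(a). This gives a factor $(Cp)^{1/2}$ per edge. Bounding $\mathbb P(\mathcal O^c)$ by (3), we obtain
$$|\Phi(H)|\le(Cp)^{|H|/2}\eta^{v/3}+p^{-D/2}D^2e^{-(\log^4d)/2}.$$
For large $n$, the last term is at most $(p/d)^D$ and is absorbed by the first. So $\Phi(H)^2\le C^{|H|}(p\eta^{2/3})^v$.

To count graphs on $v$ labeled vertices, put $u=\min(1,\sqrt D/v)$. Then
$$\sum_{j\le D}\binom{v^2}{j}C^j\le u^{-D}(1+Cu)^{v^2}\le e^{(C+1)v\sqrt D}.$$
Since $\binom nv\rho^{2v}\le m^v$, the sum in (7) is at most
$$\sum_{v\ge3}\big(mp\,\eta^{2/3}e^{(C+1)\sqrt D}\big)^v .$$
The quantity $\eta$ decreases in $d$, and $d\ge n^\varepsilon(1+m^3p^3)$. So the ratio of this geometric series is at most $n^{-\varepsilon/3+o(1)}$. ∎

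## 5. Impossibility: part (iii)

We first treat the edges from one new vertex. Fix unit vectors $u_1,\dots,u_N$, where $N$ may exceed $d$. Let $Q_N=\operatorname{Bern}(p)^{\otimes N}$. For $b\in\{0,1\}^N$, write $|b|=\sum_ib_i$ and
$$\Lambda_u(b)=\frac{\mathbb P_x\big(\mathbf 1\{\langle x,u_i\rangle\ge\tau\}=b_i\text{ for all }i\big)}{Q_N(b)} .$$

**Lemma 3.** *Let $u_1,\dots,u_N$ be $\delta$-orthogonal with $\delta\ge d^{-1/2}$, and let $\Delta\ge\max(Np,1)$. If $\lambda^2\Delta\delta$ is at most a small absolute constant, then*
$$\big\|\Lambda_u\mathbf 1\{|b|\le\Delta\}\big\|_{L^2(Q_N)}\le1+C(Np\lambda\delta)^2+e^{-\Delta}.$$

*Proof.* Put $\xi_i=(b_i-p)/\sqrt{p(1-p)}$, $a_i=\psi(\langle x,u_i\rangle)\xi_i$ and $a_B=\prod_{i\in B}a_i$. Then $1+a_i$ equals $1/Q_1(b_i)$ if the $i$th edge agrees with $b_i$, and equals zero otherwise. Hence $\Lambda_u(b)=\mathbb E_x\prod_i(1+a_i)$.

Let $s=\lceil C_1\lambda\Delta\rceil$, where $C_1$ is a large constant. By hypothesis, Lemma 2 applies to any $s$ or fewer of the vectors. Expand the product, and group the sets of size at least $s$ by their $s$ smallest elements:
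$$\prod_i(1+a_i)=\sum_{|B|<s}a_B+\sum_{|B|=s}a_B\prod_{i>\max B}(1+a_i).$$
We take $\mathbb E_x$ of each sum.

In the first sum, singletons vanish. By Parseval's identity and Lemma 2(b), its squared $L^2(Q_N)$ norm is at most
$$1+\sum_{2\le j<s}\binom Nj(Cp\lambda j\delta)^j\le1+\sum_{j\ge2}(eCNp\lambda\delta)^j\le1+C'(Np\lambda\delta)^2 .$$

For the second sum, suppose that $|b|\le\Delta$. Each trailing product lies between $0$ and $1/Q_N(b)\le e^{(\lambda+2)\Delta}$. Also $\sum_i|\xi_i|\le3\Delta/\sqrt p$. By Lemma 2(a), the expectation of this sum is at most
$$e^{(\lambda+2)\Delta}(Cp)^{s/2}\frac{(3\Delta/\sqrt p)^s}{s!}\le e^{(\lambda+2)\Delta}\Big(\frac{C'\Delta}s\Big)^s\le e^{-\Delta}$$
in absolute value, provided $C_1$ is large. ∎

**Proposition B.** *If $d\gg\big(k^2p^2+k^6p^2/n^3+\log^2k\big)\lambda^4\log k$, then $d_{\rm TV}(\mathcal P,\mathcal Q)\to0$.*

*Proof.* **Truncation.** Put $\delta=\sqrt{6\log k/d}$ and $\Delta=4kp+2\log k$, so that $\lambda^2\Delta\delta\to0$. Let $G^*$ be the geometric graph defined by all the vectors $U_1,\dots,U_n$. Call $A\subseteq[n]$ *good* if:

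- $|A|\le2k$;
- $(U_i)_{i\in A}$ is $\delta$-orthogonal;
- $G^*[A]$ has maximum degree at most $\Delta$.

Subsets of good sets are good. Given $|S|\le2k$, each pair violates the second condition with probability at most $2k^{-3}$, by (3). Each degree is binomial, and exceeds $\Delta$ with probability at most $e^{2kp(e-1)-\Delta}\le k^{-2}$. So $S$ is good with probability $1-o(1)$.

Define
$$L_A(G)=\frac{\mathbb P(G^*[A]=G[A],\ A\text{ good})}{\mathcal Q(G[A])},\qquad L=\mathbb E_SL_S .$$
Then $0\le L\le d\mathcal P/d\mathcal Q$ and $\mathbb E_{\mathcal Q}L=1-o(1)$. It therefore suffices to prove that $\mathbb E_{\mathcal Q}L^2\le1+o(1)$.

**Reduction to the overlap.** Let $S'$ be an independent copy of $S$, and let $A=S\cap S'$. For fixed $S,S'$, the variables $L_S$ and $L_{S'}$ are independent under $\mathcal Q$ given $G[A]$. Both have conditional mean at most $L_A$, because goodness passes to subsets. Writing $Z_N=\mathbb E_{\mathcal Q}L_{[N]}^2$, we get
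$$\mathbb E_{\mathcal Q}L^2\le\mathbb E\,Z_N,\qquad N\sim\operatorname{Bin}(n,\rho^2).$$

**Adding one vertex.** Describe a graph on $[N+1]$ by its restriction $G$ to $[N]$ and its last row $b$. Then
$$L_{[N+1]}(G,b)\le\frac1{\mathcal Q(G)}\,\mathbb E_U\Big[\mathbf 1\{G^*[[N]]=G,\ [N]\text{ good}\}\ \Lambda_U(b)\,\mathbf 1\{|b|\le\Delta\}\Big].\tag{8}$$
Minkowski's inequality and Lemma 3 give
$$\|L_{[N+1]}(G,\cdot)\|_{L^2(Q_N)}\le L_{[N]}(G)\,\big(1+C(Np\lambda\delta)^2+k^{-2}\big).$$
Square, average over $G$, and iterate. With $\kappa=C(p\lambda\delta)^2$, we obtain, uniformly in $N$,
$$Z_N\le(1+o(1))\,e^{\kappa N^3}\mathbf 1\{N\le2k\},\qquad\text{where}\quad\kappa(k^2+m^3)\to0 .\tag{9}$$

**Averaging over the overlap.** Put $N_0=4m+k^{2/3}$. For $N\le N_0$, we have $\kappa N^3=o(1)$. For $N_0<N\le2k$, we have $\kappa N^3\le N/2\le N-N_0/2$. Since $\mathbb Ee^N\le e^{2m}$,
$$\mathbb E\,Z_N\le(1+o(1))\big(1+e^{2m-N_0/2}\big)=1+o(1).\qquad∎$$

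## 6. The tests: parts (i) and (ii)

For unit vectors with $\langle u,u'\rangle=r$, let $w(r)=\mathbb E_x\,\psi(\langle x,u\rangle)\psi(\langle x,u'\rangle)$. Note that $|w|\le1$. With $r\sim q$, define
$$\theta=\Phi(\text{triangle})=\mathbb E\,\psi(r)w(r),\qquad\omega=\mathbb E\,(1+\psi(r)^2)\,w(r)^2,\qquad\sigma=\frac{(p\lambda)^{3/2}}{\sqrt d}.$$

**Lemma 4.** *We have $\theta\gtrsim\sigma$ and $\omega\lesssim\sigma^2/p$.*

The first bound is known [BDER, LMSY]. We derive it from a spherical form of Plackett's identity.

*Proof.* Let $u,u'$ form an angle $\phi$. The projection of $x$ onto their plane has a uniform direction and an independent length $\ell$. By (2), $\mathbb P(\ell>a)=(1-a^2)_+^{d/2-1}$. Given $\ell>\tau$, the events $\langle x,u\rangle\ge\tau$ and $\langle x,u'\rangle\ge\tau$ are arcs of directions. They overlap in length $(2\arccos(\tau/\ell)-\phi)_+$. So both events occur with probability
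$$\frac1{2\pi}\int_\phi^\pi\mathbb P\big(\ell\cos(\varphi/2)>\tau\big)\,d\varphi .$$
Differentiating in $r=\cos\phi$ gives
$$w'(r)=\frac{\big(1-2\tau^2/(1+r)\big)_+^{d/2-1}}{2\pi p(1-p)\sqrt{1-r^2}}\ge0 .$$
For $|r|\le\sqrt{2\lambda/d}$, the numerator is $e^{-t^2+O(1)}\asymp p^2\lambda$, by (4) and $d\ge\lambda^3$. So $w'\asymp p\lambda$ on $[-d^{-1/2},\tau]$. Since $w$ is nondecreasing,
$$\begin{aligned}\theta&=\sqrt{p(1-p)}\,\big(\mathbb E[w\mid r\ge\tau]-\mathbb E[w\mid r<\tau]\big)\\&\ge\sqrt{p(1-p)}\ \mathbb P(r\le-d^{-1/2})\,\big(w(\tau)-w(-d^{-1/2})\big)\gtrsim\sqrt p\cdot p\lambda\cdot\frac{1+t}{\sqrt d}\asymp\sigma .\end{aligned}$$

For the second bound, apply Lemma 2(b) with $s=2$ and $\delta=\max(|r|,d^{-1/2})$. This gives
$$w(r)^2\lesssim(p\lambda)^2(r^2+1/d)+\mathbf 1\{|r|>c_0/(2\lambda)\}.$$
The measure $\mu=(1+\psi^2)q$ has mass $2$. By (3), $\mu(|r|>a)\le2e^{\lambda-da^2/2}$. Hence $\int r^2\,d\mu\lesssim\lambda/d$. Since $d/\lambda^3\ge K$, we also have
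$$\mu\big(|r|>c_0/(2\lambda)\big)\le2p^{\,cd/\lambda^3-1}\lesssim p^2\lambda^3/d .$$
Thus $\omega\lesssim p^2\lambda^3/d=\sigma^2/p$. ∎

**Proposition C.** *If $kp\ge1$ and $d\ll k^6(p\lambda)^3/n^3$, then the signed triangle count $T=\sum_{l<i<j}\xi_{li}\xi_{lj}\xi_{ij}$ achieves strong detection.*

*Proof.* We have $\mathbb E_{\mathcal Q}T=0$ and $\operatorname{Var}_{\mathcal Q}T\le n^3$. By (1), $\mathbb E_{\mathcal P}T\asymp k^3\theta$.

Under $\mathcal P$, vertex-disjoint triangles are independent. The product of two triangles sharing one vertex has mean $\rho^5\theta^2$, by rotation invariance. If they share an edge, the mean is $\rho^4\,\mathbb E\psi^2w^2\le\rho^4\omega$. For a repeated triangle, expand using $\xi^2=1+\frac{1-2p}{\sqrt{p(1-p)}}\xi$:
$$\mathbb E_{\mathcal P}(\xi_{12}\xi_{13}\xi_{23})^2\le1+p^{-3/2}\theta\lesssim\theta^2/\sigma^2.\tag{10}$$
The last step uses $\theta\gtrsim\sigma$ and $\sigma\le p^{3/2}$. Summing over pairs of triangles gives
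$$\frac{\operatorname{Var}_{\mathcal Q}T+\operatorname{Var}_{\mathcal P}T}{(\mathbb E_{\mathcal P}T)^2}\lesssim\frac{n^3}{k^6\sigma^2}+\frac1{k^2p}+\frac1k .\tag{11}$$
The right side tends to zero. By Chebyshev's inequality, the threshold $\frac12\mathbb E_{\mathcal P}T$ works. ∎

**Proposition D.** *If $kp\gg\log n$ and $d\ll k^2(p\lambda)^3/\log n$, then strong detection is possible.*

*Proof.* Let $h=\lfloor k/2\rfloor$. For a set $A$ of size $h$, with all indices ranging over $A$, put
$$W_{ij}=\sum_{l<i}\xi_{li}\xi_{lj},\qquad T_A=\sum_{i<j}\xi_{ij}W_{ij},\qquad V_A=\sum_{i<j}(1+\xi_{ij}^2)W_{ij}^2 .$$
Thus $T_A$ is the signed triangle count of $A$. Let $\bar T=\binom h3\theta$ and $a=8h\log n/\bar T$. The test declares $\mathcal P$ when
$$\max_{|A|=h}\big(aT_A-\tfrac12a^2V_A\big)>2h\log n .$$

*Under $\mathcal Q$.* For all real $y$, we have $e^{y-y^2/2}\le1+y+y^2/2$. Indeed, the derivative of $\log(1+y+y^2/2)-y+y^2/2$ has the sign of $y$. Hence, for each fixed real $u$,
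$$\mathbb E_{\mathcal Q}\exp\big(u\xi_{ij}-\tfrac12u^2(1+\xi_{ij}^2)\big)\le(1+u^2/2)\,e^{-u^2/2}\le1 .$$
Reveal the pairs of $A$ in lexicographic order. Then $W_{ij}$ is determined before $ij$ is revealed, so $\mathbb E_{\mathcal Q}\exp(aT_A-\frac12a^2V_A)\le1$. By Markov's inequality and a union bound, the error probability is at most $n^h\cdot n^{-2h}$.

*Under $\mathcal P$.* With probability $1-o(1)$, we have $|S|\ge h$. Condition on such an $S$, and fix $A\subseteq S$ of size $h$. By (11) with $n=k=h$, we have $T_A\ge\bar T/2$ with probability $1-o(1)$. That is, $aT_A\ge4h\log n$.

Now expand each $W_{ij}^2$ in $V_A$. There are at most $h^3$ diagonal terms, each with mean $\lesssim\theta^2/\sigma^2$ by (10). There are at most $h^4$ other terms, each with mean $\omega$. Therefore
$$\frac{a^2\,\mathbb EV_A}{h\log n}\lesssim\frac{\log n}{k^2\sigma^2}+\frac{\log n}{kp}.\tag{12}$$
The right side tends to zero. By Markov's inequality, $a^2V_A\le h\log n$ with probability $1-o(1)$, and then the test declares $\mathcal P$. ∎

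This completes the proof of Theorem 1.

*Fixed $p\in(1/2,1)$.* Pass to the complement graph, which has density $1-p$. This replaces $\psi(r)$ by $\psi(-r)$. By the symmetry $x\mapsto-x$, Lemmas 2 and 3 and the function $w$ are unchanged. The proof of Lemma 4, applied to $-w(-r)$, gives $-\theta\gtrsim\sigma$. The tests then use $-T$ and $-T_A$.

## 7. Recovering the logarithmic factors

The detailed statements behind the main theorem of [BLY] are their Theorems 2.1, 2.2, 2.3, 2.5, 2.6 and 2.9. Propositions C, D, B and A already contain the parameter ranges of Theorems 2.1, 2.3, 2.6 and 2.9, respectively, with our scan statistic in place of theirs. Two small adjustments cover the remaining ranges.

### 7.1 The range of their Theorem 2.5

**Proposition E.** *If $k\to\infty$ and $d\gg k^2+k^6/n^3$, then $d_{\rm TV}(\mathcal P,\mathcal Q)\to0$, with no assumption on $p$.*

*Proof.* Follow the proof of Proposition B with the same $\delta$. Write $\Sigma_B$ for the Gram matrix of $(U_i)_{i\in B}$. In the definition of a good set $A$, replace the degree condition by
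$$\|\Sigma_B-I\|_F^2\le48\,|B|\,(|B|+\log k)/d\qquad\text{for all }B\subseteq A.\tag{13}$$

We check that $S$ is still good with probability $1-o(1)$. Given $|S|\le2k$, we have $\mathbb E\|\Sigma_S-I\|_F^2\le4k^2/d$. So $\Sigma_S\preceq2I$ with probability $1-o(1)$. For a Gram matrix $\Sigma\preceq2I$ of size $N\le2k$, formula (2) and the bound $|y|^2\le2y^\top\Sigma^{-1}y$ give
$$\int e^{d|y|^2/8}f_\Sigma(y)\,dy\le\Big(\frac d{d/2-N-2}\Big)^{N/2}\le2^N .$$
Integrating out one vector at a time, we get, for $|B|=N$,
$$\mathbb E\big[e^{d\|\Sigma_B-I\|_F^2/16};\ \Sigma_B\preceq2I\big]\le2^{N^2}.$$
So the probability that $\Sigma_B\preceq2I$ and $B$ violates (13) is at most $k^{-3N}$. The union bound $\sum_{N\ge1}(2k)^Nk^{-3N}$ tends to zero.

In (8), replace $\Lambda_U(b)\mathbf 1\{|b|\le\Delta\}$ by $Q_N(b)^{-1}$ times the probability that the last row equals $b$ and all new inner products lie in $[-\delta,\delta]$. By Cauchy–Schwarz, applied for each $b$, the squared $L^2(Q_N)$ norm of this function is at most $\int_{[-\delta,\delta]^N}f_\Sigma^2/q^{\otimes N}$.

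On $[-\delta,\delta]$ we have $q(y)\ge c_{d,1}e^{-d(1+\delta^2)y^2/2}$. Use $1-u\le e^{-u}$ in (2), and let $\nu_i$ be the eigenvalues of $\Sigma$. A Gaussian integral gives
$$\int_{[-\delta,\delta]^N}\frac{f_\Sigma^2}{q^{\otimes N}}\le\Big(\frac d{d-2}\Big)^{N/2}\prod_{i=1}^N\Big[2\Big(1-\frac{N+2}d\Big)\nu_i-(1+\delta^2)\nu_i^2\Big]^{-1/2}.$$
By (13), $\nu_i=1+o(1)$, and each bracket equals $1-(\nu_i-1)^2-O(N/d+\delta^2)$. By (13) again, the right side is at most $\exp(CN(N+\log k)/d)$. Hence
$$Z_N\le\exp\big(CN^2(N+\log k)/d\big).$$
Since $N^2\log k\le N^3+\log^3k$, the bound (9) holds with $\kappa=2C/d$. The rest of the proof is unchanged. ∎

### 7.2 The range of their Theorem 2.2

This range has $k\ge C\log^2n$ and $d\le ck^2(p\lambda)^6/\log n$, which imply $kp\gg\log n$. Proposition D applies if $p\to0$ or if $d$ is bounded. Passing to subsequences, we may therefore assume that $p$ is bounded away from zero and $d\to\infty$.

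The terms in the expansion of $V_A$ are then bounded, and each involves three or four vertices. Terms sharing at most one vertex are independent, by rotation invariance. Only $O(k^5)$ pairs of terms span at most five vertices.

The remaining $O(k^6)$ pairs consist of two four-vertex terms sharing two vertices. Their covariance is zero under $\mathcal Q$. It is therefore $o(1)$ in the geometric graph, since by (2) the edges on six vertices become independent as $d\to\infty$.

Thus $\operatorname{Var}V_A=o(k^6)$, and $V_A\le\mathbb EV_A+k^3$ with probability $1-o(1)$. Adding $k^3$ to $\mathbb EV_A$ changes only the constant in (12). So the right side of (12) need only be below a small constant, which holds in this range.
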